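# Global solutions to the 2D stochastic penalised nematic liquid crystals model under an optimal condition on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the penalised nematic liquid crystal system in a bounded planar domain, with the noise $(n\times h)\circ dW$ acting on the director. Brzeźniak, Hausenblas and Razafimandimby proved global existence and uniqueness for fields $h$ of class $H^2$. We prove it whenever $|h|^2\log(e+|h|)$ is integrable, in particular for every $h\in L^p$, $p>2$. The logarithm is optimal. If it is replaced by any weight of smaller order, there is a field $h$ for which no solution with bounded kinetic energy exists, even for a short random time. Thus the result is false in the scaling-critical space $L^2$.

## 1. Introduction

The molecules of a nematic liquid crystal flow with a velocity $v$ and share a local orientation $n$, the director. Lin and Liu [13] simplified the Ericksen–Leslie description of such flows and replaced the constraint $|n|=1$ by a Ginzburg–Landau penalty. Brzeźniak, Hausenblas and Razafimandimby [3, 4] added a random force and a fluctuating external field $h$. In a smooth bounded domain $\mathcal O\subset\mathbb R^2$, their system for $v\in\mathbb R^2$ and $n\in\mathbb R^3$ is

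$$
\begin{aligned}
&dv+[(v\cdot\nabla)v-\Delta v+\nabla p]\,dt=-\nabla\cdot(\nabla n\odot\nabla n)\,dt+S(v)\,dW_1,\qquad \operatorname{div}v=0,\\
&dn+(v\cdot\nabla)n\,dt=[\Delta n+f(n)]\,dt+(n\times h)\circ dW_2,\\
&v=0,\quad \partial_\nu n=0\ \text{ on }\partial\mathcal O,\qquad (v,n)(0)=(v_0,n_0),
\end{aligned}\tag{1.1}
$$

where $(\nabla n\odot\nabla n)_{ij}=\partial_in\cdot\partial_jn$.

The main theorem of [4, Section 3.3] gives a unique global strong solution when $h$ is of class $H^2$, $f$ is a polynomial, and the data lie in $H^1\times H^2$ and satisfy a moment condition. Finite-energy solutions, for bounded fields with one weak derivative, were constructed in [3]. More recently, Del Sarto, Moneyron, Theewis and Zöchling [9] proved global well-posedness in the energy space with transport noise. Wu and Feng [17] treated anisotropic elasticity in three dimensions, locally in time and again for $H^2$ fields. The global results rest on the Itô formula for $\int(|v|^2+|\nabla n|^2)$, which requires a derivative of the noise coefficient.

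Scaling suggests that much less is needed. The principal part of (1.1) is invariant in law under
$$(v,n,h)\mapsto(\lambda v(\lambda^2t,\lambda x),\,n(\lambda^2t,\lambda x),\,\lambda h(\lambda x)),$$
and this preserves the $L^2$ norm of $h$. It is therefore natural to ask whether $h\in L^2$ suffices. We show that the answer is no, by exactly one logarithm.

- If $\int|h|^2\log(e+|h|)<\infty$, there is a unique global solution on the given stochastic basis for all $v_0\in L^2$ and $n_0\in H^1\cap L^\infty$, with no moment condition (Theorem 3.3).
- If $h\in H^s$ for some $s>1$, this solution preserves $H^1\times H^2$ regularity (Theorem 3.4).
- If $\liminf_{s\to\infty}\Lambda(s)/\log s=0$, there is $h$ with $\int|h|^2\Lambda(|h|)<\infty$ for which no local solution exists (Theorem 3.5).

Uniqueness is proved in a scale-invariant class that contains the solutions of [4]. Non-existence is proved among all weak solutions with bounded kinetic energy and bounded director. The three-dimensional problem is not treated.

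The scale-invariant class is a rearrangement-invariant version of the parabolic Kato class. See [1] for the elliptic class, and [12, 19] for related spaces in Navier–Stokes theory. The global estimate splits the solution into a large finite-energy part and a small rough part, as in Calderón [5] and Da Prato and Debussche [7]. Making the splitting of the noise depend on the size of the solution is an idea of Hairer and Rosati [11]; see also [18]. In those stochastic works the noise is additive and subcritical. Here it is multiplicative and critical, and we restart the rough part on a time scale set by the current dissipation, in the spirit of the dissipation wavenumber of [6]. The counterexample exploits the exceptional times behind Lévy's modulus of continuity.

## 2. Preliminary results and notations

### 2.1. Functional spaces and linear operators

We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal O)$ and $\|\cdot\|=\|\cdot\|_2$. For a time interval $I$, $L^2(I)$ stands for $L^2(I\times\mathcal O)$. Let $H$ and $V$ be the closures in $L^2$ and $H_0^1$ of the smooth, compactly supported, solenoidal fields. Let $\Pi$ be the Leray projection, $A$ the Stokes operator, and $A_1=-\Delta$ with Neumann conditions.

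We work with the unknown $U=(v,\nabla n)$ in
$$\mathcal H=H\times\{\nabla m:m\in H^1(\mathcal O;\mathbb R^3)\}\subset L^2 .$$
The operator $\mathbf A(v,\nabla m)=(Av,\nabla A_1m)$ is self-adjoint and strictly positive, with compact resolvent and smooth eigenfunctions. We denote by $\Phi_\lambda$ the coefficients of $\Phi$ in its eigenbasis, eigenvalues being repeated according to multiplicity. The spectral projection on $[0,\mu]$ is $P_\mu$.

Elliptic regularity gives $\|\Phi\|_{H^k}\simeq\|\mathbf A^{k/2}\Phi\|$ on $D(\mathbf A^{k/2})$. Hence
$$\|\Phi\|_4\le C\|\mathbf A^{1/4}\Phi\|,\quad \|\Phi\|_\infty^2\le C\|\Phi\|\|\mathbf A\Phi\|,\quad \|\nabla\Phi\|_\infty^2\le C\|\mathbf A^{1/2}\Phi\|\|\mathbf A^{3/2}\Phi\|.\tag{2.1}$$

For a pair $F=(F^1,F^2)$ consisting of a matrix field and an $\mathbb R^3$-valued field, define $\mathbf DF=(-\Pi\operatorname{div}F^1,\nabla F^2)$ weakly by
$$\langle\mathbf DF,(\varphi,\nabla\psi)\rangle=\int_{\mathcal O}(F^1:\nabla\varphi-F^2\cdot\Delta\psi),\qquad(\varphi,\nabla\psi)\in D(\mathbf A^{3/2}).$$
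Then $\mathbf D$ maps $L^2$ into $D(\mathbf A^{-1/2})$ and $H^1$ into $\mathcal H$, and
$$\|e^{-\rho\mathbf A}\mathbf DF\|\le C\rho^{-1/p}\|F\|_p\quad(1\le p\le2),\qquad \|e^{-\rho\mathbf A}\mathbf DF\|_4\le C\rho^{-1/2}\|F\|_4 .\tag{2.2}$$
The first bound follows from (2.1) by duality. The second follows from the gradient bounds $C\rho^{-1/2}$ for the Stokes semigroup in $L^{4/3}$ (see [10]) and for the Neumann heat semigroup in $L^4$.

For $\rho>0$ put
$$N_\rho(\xi)=\inf_{\xi=\xi'+\xi''}\big(\rho^{-1/2}\|\xi'\|+\rho^{-1/4}\|\xi''\|_4\big),\qquad
\|\xi\|_{\mathcal K(I)}^2=\sup_{t\in\mathbb R}\int_IN_{|t-s|}(\xi(s))^2\,ds .$$
These norms are monotone in $|\xi|$, and the supremum may be restricted to $t\in\bar I$. We have
$$(\rho/\rho')^{1/2}N_\rho\le N_{\rho'}\le(\rho/\rho')^{1/4}N_\rho\qquad(\rho\le\rho'),\tag{2.3}$$
$$N_\rho(\Phi)^2\le C\sum_\lambda\min(\rho^{-1},\lambda^{1/2}\rho^{-1/2})\,\Phi_\lambda^2,\tag{2.4}$$
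$$\|\xi\|_{\mathcal K(I)}\le C|I|^{1/8}\|\xi\|_{L^8(I;L^4)} .\tag{2.5}$$
For (2.4), split $\Phi$ at $\lambda=1/\rho$. Estimate (2.5) is Hölder's inequality.

We write $\xi\in\mathcal K_0(I)$ if $\|\xi\|_{\mathcal K(J)}\to0$ uniformly over intervals $J\subset I$ as $|J|\to0$. For such $\xi$, the map $t\mapsto\|\xi\|_{\mathcal K(\sigma,t)}$ is continuous.

We call $\xi$ *$(\eta,M)$-tame* on $[0,T]$ if $[0,T]$ can be cut into at most $M$ intervals $J$ with
$$\big\|(|\xi|-\eta|J|^{-1/2})_+\big\|_{\mathcal K(J)}\le\eta .$$
These functions form a closed subset of $L^2(0,T)$: extract convergent partitions and use Fatou's lemma. By (2.5), $\xi\in\mathcal K_0(0,T)$ if and only if for each $\eta>0$ it is $(\eta,M)$-tame for some $M$.

### 2.2. The nonlinear terms

Let $q$ be the symmetric bilinear form with
$$q(U,U)=(v\otimes v+\nabla n\odot\nabla n,\,-v\cdot\nabla n).$$
Integration by parts gives, for $\Phi\in D(\mathbf A^{3/2})$,
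$$\langle\mathbf Dq(\Phi,\Phi),\Phi\rangle=0,\qquad\|\mathbf Dq(\Phi,\Phi)\|\le C\|\Phi\|_\infty\|\Phi\|_{H^1}.\tag{2.6}$$
The inequality holds for all $\Phi\in H^1\cap L^\infty$.

**Lemma 2.1.** *Let $F$ be supported in $I=[\sigma,\sigma+r]$, and put $\mathcal BF(t)=\int_\sigma^te^{-(t-s)\mathbf A}\mathbf DF(s)\,ds$.*

*(i) If $Y(t)=e^{-(t-\sigma)\mathbf A}\Phi+\int_\sigma^te^{-(t-s)\mathbf A}\Psi(s)\,ds+\mathcal BF(t)$, then*
$$\|Y\|_{\mathcal K(I)}+\sup_I\|Y\|\le C\big(\|\Phi\|+\|\Psi\|_{L^1(I;\mathcal H)}+\|F\|_{L^2(I)}\big),$$
*and $Y\in\mathcal K_0(I)$ when the right side is finite. Also, $\|\mathcal BF\|_{L^2(\sigma,\infty)}\le C\sqrt r\,\|F\|_{L^2(I)}$.*

*(ii) $\|\mathcal BF\|_{\mathcal K(I)}\le C\sqrt r\,\|F\|_{\mathcal K(I)}$.*

*(iii) If $|F|\le|\xi||\xi'|$, then*
$$\|\mathcal BF\|_{L^2(\sigma,\infty)}\le C\|\xi\|_{\mathcal K(I)}\|\xi'\|_{L^2(I)},\qquad
\|\mathcal BF\|_{\mathcal K(I)}+\sup_I\|\mathcal BF\|\le C\|\xi\|_{\mathcal K(I)}\|\xi'\|_{\mathcal K(I)} .$$
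*If $\xi,\xi'\in\mathcal K_0(I)$, then $\mathcal BF\in C(I;\mathcal H)$.*

*Proof.* (i) By Minkowski's inequality we may take $\Psi=0$. Then $Y_\lambda'+\lambda Y_\lambda=\lambda^{1/2}F_\lambda$ with $\sum F_\lambda^2\le C\|F\|^2$. Splitting at $|t-s|=1/\lambda$ gives
$$\int_I\frac{\lambda^{1/2}Y_\lambda^2}{|t-s|^{1/2}}\,ds\le4\sup_IY_\lambda^2+\lambda\int_IY_\lambda^2\le C\Big(\Phi_\lambda^2+\int_IF_\lambda^2\Big).$$
Sum over $\lambda$ and use (2.4). The same sum shows that the bounded functions $P_\mu Y$ converge to $Y$ in $\mathcal K(I)$, so $Y\in\mathcal K_0(I)$. The last assertion follows from $\int_0^\infty\|e^{-\rho\mathbf A}\mathbf DF(s)\|^2d\rho\le C\|F(s)\|^2$ and Minkowski's inequality.

(ii) Since $N_r\le N_{|t-s|}$ for $s,t\in I$, we can write $F=F'+F''$ with
$$r^{-1/2}\|F'\|_{L^2(I)}+r^{-1/4}\|F''\|_{L^2(I;L^4)}\le C\|F\|_{\mathcal K(I)}.$$
Apply (i) to $F'$. By (2.2) and Young's inequality, $\|\mathcal BF''\|_{L^8(I;L^4)}\le Cr^{1/8}\|F''\|_{L^2(I;L^4)}$. Conclude with (2.5).

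(iii) Using (2.2) with $p=1,\frac43,2$, and then (2.1), we get
$$\|e^{-\rho\mathbf A}\mathbf DF\|+\rho^{1/4}\|e^{-\rho\mathbf A}\mathbf DF\|_4\le CN_\rho(\xi)N_\rho(\xi').\tag{2.7}$$
This bounds $\sup\|\mathcal BF\|$. For $\xi,\xi'\in\mathcal K_0$ it also shows that $\mathcal BF$ is the uniform limit of the continuous functions obtained by integrating only up to $t-\delta$.

Let $J$ be an interval of length $l\le\infty$ containing the support of $F$, and put $\delta=|s-s'|$. Expanding the square, first for $P_\mu\mathcal BF$, and using self-adjointness, we find
$$\int_J\|\mathcal BF\|^2\le\iint\int_{\delta/2}^{l}\|e^{-\rho\mathbf A}\mathbf DF(s)\|\,\|e^{-\rho\mathbf A}\mathbf DF(s')\|\,d\rho\,ds\,ds' .$$
For $\rho\le l$ we have $N_\rho(\xi'(s))\le\rho^{-1/2}g(s)$, where $g=\|\xi'\|$ or, if $l<\infty$, $g=l^{1/2}N_l(\xi')$. By (2.7) and (2.3), the inner integral is at most
$$CN_\delta(\xi(s))N_\delta(\xi(s'))g(s)g(s')\le C\big[N_\delta(\xi(s))^2g(s')^2+N_\delta(\xi(s'))^2g(s)^2\big].$$
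Therefore
$$\int_J\|\mathcal BF\|^2\le C\|\xi\|^2_{\mathcal K(I)}\int_{\operatorname{supp}F}g^2,\tag{2.8}$$
which contains the first estimate.

For the $\mathcal K$ norm, fix $t$ and put
$$E_k=\{s\in I:2^{k-1}<|t-s|\le2^k\},\qquad Y_k=\mathcal B(1_{E_k}F),\qquad \beta_k^2=\int_{E_k}N_{2^k}(\xi')^2 .$$
Then $\sum\beta_k^2\le\|\xi'\|_{\mathcal K(I)}^2$. We claim that
$$\Big(\int_{E_j}N_{2^j}(Y_k)^2\Big)^{1/2}\le C2^{-|j-k|/4}\|\xi\|_{\mathcal K(I)}\beta_k .$$
For $|j-k|\le2$ this is (2.8) with $l=2^{k+3}$. For $j<k-2$, (2.7) gives $\|Y_k\|_4\le C2^{-k/4}\|\xi\|_{\mathcal K(I)}\beta_k$ on $E_j$. For $j>k+2$, (2.7) and (2.3) give $\|Y_k\|\le C2^{(k-j)/2}\|\xi\|_{\mathcal K(I)}\beta_k$ on $E_j$. This proves the claim, and Young's inequality on $\mathbb Z$ finishes the proof. ∎

**Assumption 2.2.** The map $f:\mathbb R^3\to\mathbb R^3$ is locally Lipschitz, and there is $R_0>0$ such that $f(n)\cdot n\le0$ for $|n|\ge R_0$.

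This includes the polynomials allowed in [4].

### 2.3. The coefficients of the noise

We fix a stochastic basis satisfying the usual conditions. It carries a cylindrical Wiener process $W_1$ on a separable Hilbert space $K_1$ and an independent sequence $W_2=(W_2^k)$ of independent Brownian motions. The field may have many components, $h=(h_k)$. We put
$$|h|^2=\sum_k|h_k|^2,\qquad(n\times h)\,dW_2=\sum_k(n\times h_k)\,dW_2^k,\qquad G_h^2n=\sum_k(n\times h_k)\times h_k .$$
The model of [4] has one component. Hilbert–Schmidt operators are denoted by $\mathcal T_2$.

**Assumption 2.3.** The map $S:H\to\mathcal T_2(K_1,H)$ is Lipschitz, and $|h|\in L^2$.

Both assumptions are in force throughout. We call a family $\mathfrak H$ of fields *admissible* if
$$\omega(a):=\sup_{h\in\mathfrak H}\int_{\{|h|>a\}}|h|^2\log(e+|h|)\longrightarrow0\qquad(a\to\infty).$$

**Lemma 2.4.** *Uniformly over an admissible family, $\|h\|_{\mathcal K(I)}\to0$ as $|I|\to0$, and for every $\varepsilon>0$*
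$$\big\||h|\Phi\big\|^2\le\varepsilon\|\mathbf A^{1/2}\Phi\|^2+C_\varepsilon\|\Phi\|^2 .\tag{2.9}$$

*Proof.* Splitting $h$ at height $\rho^{-1/4}$ gives
$$N_\rho(h)^2\le2\rho^{-1}\int_{\{|h|>\rho^{-1/4}\}}|h|^2+2\rho^{-3/4}\|h\|.$$
Hence $\int_0^rN_\rho(h)^2d\rho\le8\omega(r^{-1/4})+Cr^{1/4}$ for $r\le1$, which is the first assertion.

By (2.1), $\||h|e^{-\rho\mathbf A}\Phi\|\le CN_\rho(h)\|\Phi\|$. Passing to adjoints and using $(\mu+\mathbf A)^{-1}=\int_0^\infty e^{-\mu\rho}e^{-\rho\mathbf A}d\rho$, we see that the squared operator norm of $|h|(\mu+\mathbf A)^{-1/2}$ is at most $C\int_0^\infty e^{-\mu\rho}N_\rho(h)^2d\rho$. This tends to zero uniformly as $\mu\to\infty$. ∎

## 3. Existence and uniqueness of the global solution

### 3.1. Definition of solutions

**Definition 3.1.** Let $\tau$ be a bounded stopping time. A *solution on $[0,\tau]$* is an adapted process $(v,n)$, starting from $(v_0,n_0)$ and stopped at $\tau$, with the following properties. Almost surely, $v$ is weakly continuous in $H$ and
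$$n\in C([0,\tau];L^2)\cap L^2(0,\tau;H^1)\cap L^\infty((0,\tau)\times\mathcal O).$$
For $\varphi\in V\cap C^\infty(\bar{\mathcal O})$ and $\psi\in H^1\cap L^\infty$,
$$
\begin{aligned}
d\langle v,\varphi\rangle&=\big[\langle v,\Delta\varphi\rangle+\langle v\otimes v+\nabla n\odot\nabla n,\nabla\varphi\rangle\big]dt+\langle\varphi,S(v)\,dW_1\rangle,\\
d\langle n,\psi\rangle&=\big[-\langle\nabla n,\nabla\psi\rangle+\langle-v\cdot\nabla n+f(n)+\tfrac12G_h^2n,\psi\rangle\big]dt+\langle n\times h,\psi\rangle\,dW_2 .
\end{aligned}
$$
It is a *Kato solution* if $U=(v,\nabla n)\in\mathcal K_0(0,\tau)$ almost surely. It is *global* if it is a solution on every $[0,T]$.

By (2.5), the strong solutions of [4] are Kato solutions. Testing with eigenfunctions shows that every solution satisfies, in the mild sense,
$$dU+\mathbf AU\,dt=\mathbf D\big(q(U,U)+F_0\big)dt+\mathbf D(0,n\times h)\,dW_2+(S(v)\,dW_1,0),\tag{3.1}$$
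where $F_0=(0,f(n)+\frac12G_h^2n)$.

**Lemma 3.2.** *Let $m$ be adapted, with the path regularity required of $n$. Suppose that $dm=(\operatorname{div}\Xi+\mathfrak f)\,dt+g\,dW_2$ against test functions in $H^1\cap L^\infty$, with $\Xi,g\in L^2$ and $\mathfrak f\in L^1$ in space-time almost surely. Then the Itô formula holds for $\int\chi\,\phi(m)\,dx$ whenever $\chi$ is Lipschitz and $\phi\in C^2$.*

*In particular, every solution with $|n_0|\le R$, where $R\ge R_0$, satisfies*
$$|n|\le R,\qquad\int_0^t\|\nabla n\|^2\,ds\le C_R(1+t).\tag{3.2}$$

*Proof.* Apply the Itô formula to $m_\varepsilon=e^{-\varepsilon A_1}m$. As $\varepsilon\to0$, $m_\varepsilon\to m$ boundedly and in $L^2_tH^1$, so $\chi\phi'(m_\varepsilon)\to\chi\phi'(m)$ in the same sense. The regularisations of $\mathfrak f$ and $g$ converge in $L^1$ and $L^2$. Every term therefore passes to the limit.

For radial $\phi$ we have $\phi'(n)\cdot(n\times h_k)=0$. Differentiating this identity in the direction $n\times h_k$ shows that all terms containing $h$ cancel. Also $\int v\cdot\nabla\phi(n)=0$. Taking $\phi=(|n|^2-R^2)_+^3$ and then $\phi=|n|^2$ gives (3.2). ∎

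### 3.2. The main results

**Theorem 3.3.** *Suppose that*
$$\int_{\mathcal O}|h|^2\log(e+|h|)\,dx<\infty .$$
*Let $(v_0,n_0)$ be $\mathcal F_0$-measurable with values in $H\times H^1$, and let $n_0\in L^\infty$ almost surely. Then (1.1) has a global Kato solution, and $v\in C([0,\infty);H)$ almost surely. Every Kato solution on an interval $[0,\tau]$ coincides with it there.*

*If $h^m\to h$ in $L^2$ within an admissible family, the corresponding solutions converge in probability in $L^2(0,T;H\times H^1)$ for every $T$.*

**Theorem 3.4.** *Suppose in addition that $h\in H^s$ for some $s>1$, that $(v_0,n_0)\in V\times D(A_1)$, and that $\|S(v)\|_{\mathcal T_2(K_1,V)}\le C(1+\|v\|_V)$. Then almost surely, for every $T$,*
$$(v,n)\in C([0,T];V\times D(A_1)),\qquad v\in L^2(0,T;D(A)).$$
*If $h\in H^2$ and $\partial_\nu h=0$, then also $n\in L^2(0,T;H^3)$.*

The last case gives the path regularity of [4] without a moment assumption. The condition $\partial_\nu h=0$ ensures that $n\times h\in D(A_1)$, which the fixed point argument of [4] uses. It is assumed explicitly in [17].

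**Theorem 3.5.** *Let $\Lambda:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\liminf_{s\to\infty}\Lambda(s)/\log s=0$. There is a one-component field $h$, smooth except at one point, with*
$$\int_{\mathcal O}|h|^2\Lambda(|h|)\,dx<\infty$$
*and the following property. If $n_0\equiv e_1$ and (1.1) has a solution on $[0,\tau]$, then $\tau=0$ almost surely. This holds for every $v_0$, $f$, $S$ and stochastic basis.*

Theorem 3.5 is proved in Section 5. The other two theorems follow from three propositions.

**Proposition 3.6.** *Let $h\in W^{1,p}$ with $p>2$, and let $\|U_0\|\le R$ and $|n_0|\le R$, where $R\ge R_0$. Then there is a global Kato solution, and $U\in C([0,T];\mathcal H)\cap L^2(0,T;D(\mathbf A^{1/2}))$ for every $T$.*

*Proof.* This is essentially known; compare [3, 9]. Multiply $f$ by a nonnegative cut-off equal to $1$ on $\{|n|\le R\}$. Use the Gelfand triple with $\mathbb V=V\times D(A_1)$ and $\mathbb H=H\times H^1$.

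The noise coefficient $\mathcal G$ is Lipschitz on $\mathbb H$. The drift $\mathcal A$ is continuous from $\mathbb V$ to $\mathbb V^*$. By the cancellation in (2.6) and Ladyzhenskaya's inequality,
$$
\begin{aligned}
2\langle\mathcal Ax,x\rangle+\|\mathcal Gx\|^2&\le-c\|x\|_{\mathbb V}^2+C(1+\|x\|_{\mathbb H}^2),\\
2\langle\mathcal Ax-\mathcal Ax',x-x'\rangle+\|\mathcal Gx-\mathcal Gx'\|^2&\le C(1+\|x'\|_{\mathbb H}^2\|x'\|_{\mathbb V}^2)\|x-x'\|_{\mathbb H}^2,\\
\|\mathcal Ax\|_{\mathbb V^*}^2&\le C(1+\|x\|_{\mathbb V}^2)(1+\|x\|_{\mathbb H}^2).
\end{aligned}
$$
Under these conditions, [14, Theorem 5.1.3] gives a unique global solution in $C_t\mathbb H\cap L^2_t\mathbb V$.

Take a convex radial $\phi$ with bounded second derivatives that vanishes exactly on $\{|n|\le R\}$. As in Lemma 3.2, we get $|n|\le R$, so the cut-off is inactive. Finally, $U\in L^4$ in space-time. Hence $U\in\mathcal K_0$ by (3.1), Lemma 2.1(i), (2.5), and Lemmas A.1 and A.2. ∎

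**Proposition 3.7.** *Let $\mathfrak H$ be admissible, and let $R\ge R_0$ and $T,\eta,\delta>0$. There is $M$ with the following property. Every global Kato solution with $h\in\mathfrak H$, $\|U_0\|\le R$ and $|n_0|\le R$ satisfies*
$$\mathbb P\Big(U\text{ is }(\eta,M)\text{-tame on }[0,T]\ \text{ and }\ \sup_{[0,T]}\|v\|\le M\Big)\ge1-\delta .$$

This is the main estimate. It is proved in Section 4.

**Proposition 3.8.** *Given $R\ge R_0$ and $T$, there is $\eta>0$ with the following property. Let $(v,n)$ and $(v',n')$ be solutions on $[0,\tau]$, $\tau\le T$, with the same data, $|n_0|\le R$, and with fields satisfying $\|h\|,\|h'\|\le R$. Let $E$ be the event that, on $[0,\tau]$, both $U$ and $U'$ are $(\eta,M)$-tame and $\|v\|,\|v'\|\le M$. Then*
$$\mathbb E\,1_E\Big(\sup_{[0,\tau]}\|n-n'\|^2+\|U-U'\|^2_{L^2(0,\tau)}\Big)\le C_M\|h-h'\| .$$

*Proof.* Denote differences by a tilde, and apply Lemma 3.2 to $\|\tilde n\|^2$. The transport terms contribute
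$$-2\int\tilde n\cdot(\tilde v\cdot\nabla n')=2\int n'\cdot(\tilde v\cdot\nabla\tilde n)\le2R\|\tilde v\|\|\nabla\tilde n\|.$$
The drift terms containing the fields cancel when $h=h'$, and in general they are at most $C\|h-h'\|$. The martingale part is $\mathcal M=2\int\langle\tilde n,n'\times(h-h')\rangle\,dW_2$. Put $e(t)=\|h-h'\|+\sup_{s\le t}|\mathcal M_s|$, so that $\mathbb Ee(\tau)\le C\|h-h'\|$. Gronwall's lemma gives
$$\sup_{[0,t]}\|\tilde n\|^2+\|\tilde U\|_{L^2(0,t)}^2\le C\big(\|\tilde v\|_{L^2(0,t)}^2+e(t)\big).\tag{3.3}$$

Let $\tilde y$ be the stochastic convolution of $S(v)-S(v')$. Then $\tilde v-\tilde y$ is the first component of $\mathcal BF$, where $|F|\le C(|U|+|U'|)|\tilde U|$. On $E$, fix $t\le\tau$ and let $0=t_0<\dots<t_m=t$, $m\le2M$, refine both partitions on $[0,t]$. Apply Lemma 2.1(i) and (iii) on each subinterval. With (3.3), the numbers $x_k=\|\tilde v\|_{L^2(0,t_k)}$ satisfy
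$$x_k\le\|\tilde y\|_{L^2(0,t)}+C\eta\sum_{j\le k}\big(x_j+e(t)^{1/2}\big).$$
Here $C$ does not depend on $M$. Choose $\eta$ with $C\eta\le\frac12$. Induction on $k$ gives
$$\|\tilde v\|_{L^2(0,t)}^2\le C_M\big(\|\tilde y\|_{L^2(0,t)}^2+e(t)\big).\tag{3.4}$$

Let $\tau'\le\tau$ be the first time at which either (3.4) or the bound $\|\tilde v\|_{L^2(0,t)}^2\le4M^2T$ fails, with $\tau'=\tau$ if neither does. This is a stopping time, equal to $\tau$ on $E$. By the Itô isometry, $g(t)=\mathbb E\|\tilde v\|^2_{L^2(0,t\wedge\tau')}$ satisfies $g(t)\le C_M(\int_0^tg+\|h-h'\|)$. Gronwall's lemma and (3.3) finish the proof. ∎

*Proof of Theorem 3.3.* By partitioning $\Omega$ into sets of $\mathcal F_0$, we may assume that $\|U_0\|\le R$ and $|n_0|\le R$. Uniqueness is Proposition 3.8 with $h=h'$ and $M\to\infty$.

Let $h^m$ be the mollifications of the extension of $h$ by zero. They converge to $h$ in $L^2$. Since $s^2\log(e+s)$ is convex, Jensen's inequality shows that they form an admissible family. Let $(v^m,n^m)$ be given by Proposition 3.6. By Propositions 3.7 and 3.8, $U^m$ is Cauchy in probability in $L^2(0,T)$, and $n^m$ is Cauchy in probability in $C([0,T];L^2)$. Denote the limit by $(v,n)$.

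The sets in Proposition 3.7 are closed in $L^2(0,T)$, so the limit obeys the same bounds. Hence $U\in\mathcal K_0(0,T)$ and $v\in L^\infty(0,T;H)$ almost surely. Since $|n^m|\le R$, the quadratic terms and $G^2_{h^m}n^m$ converge in $L^1$, and $n^m\times h^m$ converges in $L^2$. Thus the identities of Definition 3.1 pass to the limit, uniformly in time in probability, and they provide a weakly continuous adapted version of $v$.

For any Kato solution, $v$ is continuous in $H$ by the first component of (3.1) and Lemma 2.1(iii). The last assertion again follows from Propositions 3.7 and 3.8. ∎

*Proof of Theorem 3.4.* We may assume that $s<3/2$ and that the data are bounded. By Proposition 3.6 and uniqueness, $U\in C_t\mathcal H\cap L^2_tD(\mathbf A^{1/2})\subset L^4_{t,x}$. Put $\mathbb X=C_tD(\mathbf A^{1/2})\cap L^2_tD(\mathbf A)$. By (3.1),
$$U=U^0+Z+\mathcal Bq(U,U),$$
where $Z$ is the stochastic convolution of $\mathbf D(0,n\times h)$. The term $U^0$ collects the data, $F_0\in L^\infty_tH^1$ and the velocity noise, and it belongs to $\mathbb X$ by the linear theory. The factorisation method [8] gives $Z\in C_tD(\mathbf A^\alpha)$ for all $\alpha<\frac12$.

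We have $\|e^{-\rho\mathbf A}\mathbf DF\|_4\le C\rho^{-3/4}\|F\|$. By the Hardy–Littlewood–Sobolev inequality, the Volterra operator $w\mapsto\mathcal Bq(U,w)$ therefore has norm at most $C\|U\|_{L^4(J\times\mathcal O)}$ on $L^p(J;L^4)$, for $p=4$ and $p=16$. Solving successively on short intervals gives $U\in L^{16}_tL^4$.

The same kernel bound now yields $U\in L^\infty_tL^4$, and hence $U\in C_tD(\mathbf A^\alpha)$ for all $\alpha<\frac12$. Thus $q(U,U)\in C_tH^{1/2}$. By interpolation $\mathbf Dq(U,U)\in C_tD(\mathbf A^{-1/4})$, so $\mathcal Bq(U,U)\in C_tD(\mathbf A^{5/8})$.

Moreover, $n\times h\in C_tH^s$ and $H^s=D((1+A_1)^{s/2})$. Hence $Z\in C_tD(\mathbf A^\alpha)$ for some $\alpha>\frac12$. It follows that $U\in C_tD(\mathbf A^{1/2})\cap L^2_tL^\infty$, and (2.6) gives $U-Z\in\mathbb X$. Since $Z$ has no velocity component, this proves the first assertion. If $h\in D(A_1)$, then $n\times h\in C_tD(A_1)$, and so $Z\in\mathbb X$. ∎

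## 4. Basic estimates for the solution $(v,n)$

This section proves Proposition 3.7. The constants depend only on $\mathcal O,f,S,R,T$ and $\mathfrak H$. We use a large parameter $L$, and $o(1)$ denotes a deterministic quantity that tends to $0$ as $L\to\infty$, uniformly in $h\in\mathfrak H$ and in the data.

### 4.1. Splitting of the noise and choice of the time steps

Put
$$a=L^{1/100},\qquad\gamma=L^{3/2},\qquad r_*=L^{-7/4},\qquad\mathscr D_*=\frac{\omega(a)^{1/2}+1/\log L}{\log L}.$$
Let $h^+=h1_{\{|h|>a\}}$, $h^-=h-h^+$ and $\theta=\|h^+\|^2\le\omega(a)/\log a$. Then
$$\theta\le o(1)\mathscr D_*,\qquad(\log L)^{-2}\le\mathscr D_*\le o(1)/\log L.\tag{4.1}$$

Let $z$ solve
$$dz+(A_1+\gamma)z\,dt=(n\times h^-)\,dW_2,\qquad z(0)=0,$$
and put $b=(0,\nabla z)$. The Itô formula for $\|z\|^2$, the Burkholder–Davis–Gundy (BDG) inequality and Lemma A.1 give, on $[0,T+1]$ and for $p>2$,
$$\mathbb E\|z(t)\|^2\le\frac C\gamma,\qquad\mathbb E\Big(\sup\|z\|^2+\int\|b\|^2\Big)^2\le C,\qquad\mathbb E\int\|b\|_4^p\le C_pa^{p/2}.\tag{4.2}$$
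The process $u=U-b$ satisfies
$$du+\mathbf Au\,dt=\mathbf DF\,dt+\mathbf D(0,n\times h^+)\,dW_2+(S(v)\,dW_1,0),\qquad F=q(U,U)+F_0+(0,\gamma z).\tag{4.3}$$

Enlarge the probability space by independent variables $\alpha_0,\alpha_1,\dots$, uniform on $(0,1)$. Set $\sigma_0=0$. Given $\sigma_i$, put $u_i=u(\sigma_i)$. Let $r_i$ be the largest number in $(0,r_*]$ for which
$$\mathscr D_i:=\sum_\lambda\min(1,r_i\lambda)\,(u_i)_\lambda^2\le\mathscr D_*,$$
and set $\sigma_{i+1}=\sigma_i+\alpha_ir_i$. Since $u(t)\in\mathcal H$ for almost every $t$, we have $u_{i+1}\in\mathcal H$ almost surely. For each $i$, either $r_i=r_*$ or $\mathscr D_i=\mathscr D_*$. Let $\mathcal G_i$ be the $\sigma$-field at time $\sigma_i$ of the filtration enlarged by $\alpha_0,\dots,\alpha_{i-1}$, and write $\mathbb E_i$ for the conditional expectation given $\mathcal G_i$.

### 4.2. Estimates on one step

Fix $i$ and work on the event where $\sigma_i<T$ and $\|u_i\|\le L$. We drop the index from $\sigma,r,\mathscr D$ and put
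$$I=[\sigma,\sigma+r],\qquad X=1+\|u_i\|,\qquad\bar u=P_{1/r}u_i,\qquad\ell(t)=e^{-(t-\sigma)\mathbf A}u_i .$$
The definition of $\mathscr D$, the positivity of $\mathbf A$ and (2.1) give
$$rX^2\le C\mathscr D_*,\qquad r\|\mathbf A^{1/2}\bar u\|^2\le\mathscr D,\qquad\|\mathbf A\bar u\|+\|\nabla\bar u\|_\infty\le C\sqrt{\mathscr D}/r .\tag{4.4}$$
Next we use the argument of Brezis and Gallouet [2]. Apply (2.1) to the part $\lambda\le(rL^3)^{-1}$ of $\bar u$, and to each of the $C\log L$ remaining dyadic blocks. This gives
$$r\|\bar u\|_\infty^2\le C(L^{-1}+\mathscr D\log L)\le o(1).\tag{4.5}$$
Lemma 2.1(i), with $\Phi=u_i-\bar u$ and $\Psi=-\mathbf A\bar u$, gives
$$\|\ell-\bar u\|_{\mathcal K(I)}+\sup_I\|\ell-\bar u\|\le C\sqrt{\mathscr D}.\tag{4.6}$$

Let $Z$ and $y$ be the stochastic convolutions, started at $\sigma$, of $\mathbf D(0,n\times h^+)\,dW_2$ and of $(1_{\{\|v\|\le2X\}}S(v)\,dW_1,0)$. Their sum $\zeta$ has conditional mean zero, and the Itô formula gives
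$$\mathbb E_i\,r^{-1}\int_I\|\zeta\|^2\le C(\theta+rX^2).\tag{4.7}$$

We apply Lemmas A.2 and A.3 conditionally on $\mathcal G_i$. Outside an event of conditional probability $2L^{-4}$, they give $\|Z\|_{\mathcal K(I)}\le o(1)$ and $\sup_I\|\mathbf A^{1/4}y\|\le C(\log L)^{1/2}Xr^{1/4}$. By (2.5), (4.1) and (4.4), there is therefore a deterministic $\varepsilon_L\to0$ such that the condition
$$\|\zeta\|_{\mathcal K(\sigma,t)}+X^{-1}\sup_{[\sigma,t]}\|y\|\le\varepsilon_L\tag{4.8}$$
holds at $t=\sigma+r$ with conditional probability at least $1-2L^{-4}$.

Let $\tau_i$ be the largest $t\in I$ such that (4.8) holds and $\|b\|_{L^8(\sigma,t;L^4)}\le a$. We call step $i$ *good* if $\sigma_{i+1}\le\tau_i$. This event belongs to $\mathcal G_{i+1}$. Put $w=u-\bar u$.

**Lemma 4.1.** *We have $\|w\|_{\mathcal K(\sigma,\tau_i)}+\|b\|_{\mathcal K(\sigma,\tau_i)}\le o(1)$. On $[\sigma,\tau_i]$ we have $\|v\|\le2X$ and $u=\ell+\zeta+Y$, where $Y=\mathcal BF$.*

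*Proof.* By (2.5), $\|b\|_{\mathcal K(\sigma,\tau_i)}\le Cr_*^{1/8}a=o(1)$. The decomposition of $u$ holds at least until $\|v\|$ reaches $2X$, and we first argue up to that time. Write $F=q(\bar u,\bar u)+(0,\gamma z)+F'$, where
$$|F'|\le C\big(|\bar u||b+w|+|b+w|^2+(1+|h|)^2\big).$$
By (2.6), (4.4) and (4.5),
$$r\|\mathbf Dq(\bar u,\bar u)\|\le o(1)\sqrt{\mathscr D}.\tag{4.9}$$
Also $\mathbf D(0,\gamma z)=\gamma b$, and $\gamma\int_\sigma^{\tau_i}\|b\|\le C\gamma r_*^{7/8}a=o(1)$.

Apply Lemma 2.1(i) to these two terms, part (ii) to the first term in the bound for $F'$, and part (iii) to the others. With (4.5), (4.6), (4.8) and Lemma 2.4, the function $x(t)=\|w\|_{\mathcal K(\sigma,t)}$ satisfies
$$x\le o(1)(1+x)+Cx^2.$$
It is continuous and starts from $0$, because $w\in\mathcal K_0$. Hence $x\le o(1)$.

Now use part (iii) for all of $F'$. Since $\|\bar u\|_{\mathcal K(I)}\le CX$ by (4.6) and part (i), we get $\sup\|Y\|\le o(1)X$. The processes $b$ and $Z$ have no velocity component. Therefore $\|v\|\le\|\ell\|+\|y\|+\|Y\|\le(1+o(1))X$. As $v$ is continuous, the level $2X$ is not reached on $[\sigma,\tau_i]$. ∎

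Define
$$\Gamma(t)=\big\|\,1+|h^-|^2+|b|^2+|b||\bar u|+\gamma|z|\,\big\|^2 .$$

**Lemma 4.2.** *There is $c>0$ such that, for large $L$,*
$$\mathbb E_i\big[1_{\rm good}\|u_{i+1}\|^2\big]\le\|u_i\|^2-c\mathscr D_i+Cr_i\big(r_*^{-1}+\|u_i\|^2\big)+C\,\mathbb E_i\Big[1_{\rm good}\int_{\sigma_i}^{\sigma_{i+1}}\Gamma\Big].$$

*Proof.* Write $[\xi]^2=r^{-1}\int_\sigma^{\tau_i}\|\xi\|^2dt$, with the same notation for scalar functions. Put
$$\beta(t)^2=\int_\sigma^t\Gamma,\qquad E=[\zeta]+[\beta]+\sqrt\theta .$$
Since $\alpha_i$ is uniform and independent, the two conditional expectations in the statement are $\mathbb E_i[u]^2$ and $\mathbb E_i[\beta]^2$.

This time we write $F=q(\bar u,\bar u)+F_1+F_2+F_3$, where
$$\|F_1\|^2\le C\Gamma,\qquad|F_2|\le C|\bar u||w|,\qquad|F_3|\le C(|w|+|h^+|)^2 .$$
By (4.5), $\|F_2\|_{L^2(\sigma,\tau_i)}\le o(1)[w]$. Apply Lemma 2.1(i) to the first three terms of $F$, and the $L^2$ bound of Lemma 2.1(iii) to $F_3$. With (4.9) and Lemmas 2.4 and 4.1, this gives
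$$[Y]\le o(1)\big(\sqrt{\mathscr D}+[w]+\sqrt\theta\big)+C[\beta].$$
By (4.6), $[w]\le C\sqrt{\mathscr D}+[\zeta]+[Y]$. Hence
$$[w]\le C(\sqrt{\mathscr D}+E),\qquad[Y]\le o(1)\sqrt{\mathscr D}+CE.\tag{4.10}$$

Next,
$$\langle\bar u,Y(t)\rangle=\int_\sigma^t\big(\langle\mathbf DF,\bar u\rangle-\langle Y,\mathbf A\bar u\rangle\big)ds.$$
The contribution of $q(\bar u,\bar u)$ vanishes by (2.6). By (4.4), for $t\le\tau_i$,
$$|\langle\bar u,Y(t)\rangle|\le C\sqrt{\mathscr D}\,\big([Y]+\beta(t)+o(1)[w]+[w]^2+\theta\big).$$
We also have
$$\|u\|^2\le\|\ell+\zeta\|^2+2\langle\bar u,Y\rangle+2\langle\ell-\bar u,Y\rangle+\|\zeta\|^2+2\|Y\|^2 .$$
Integrate, and use (4.6), (4.10) and $\mathscr D\le o(1)$. We obtain
$$[u]^2\le r^{-1}\int_I\|\ell+\zeta\|^2+o(1)\mathscr D+C\sqrt{\mathscr D}\,E+CE^2 .$$

By the spectral theorem, $r^{-1}\int_I\|\ell\|^2\le\|u_i\|^2-c_0\mathscr D$ for an absolute constant $c_0>0$. The term $\langle\ell,\zeta\rangle$ has conditional mean zero. Young's inequality and (4.7) now give
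$$\mathbb E_i[u]^2\le\|u_i\|^2-\tfrac12c_0\mathscr D+C\theta+CrX^2+C\,\mathbb E_i[\beta]^2 .$$
If $\mathscr D=\mathscr D_*$, then $C\theta\le\frac14c_0\mathscr D$ by (4.1). Otherwise $r=r_*$, and $C\theta\le Cr/r_*$. ∎

### 4.3. The bounded part of the field

Let $\nu$ be the first $i$ such that $\sigma_i\ge T$, or $\|u_i\|>L$, or step $i-1$ is not good. Then
$$\mathbb E\sum_{i<\nu}r_i=2\,\mathbb E\sum_{i<\nu}\alpha_ir_i\le2(T+1).\tag{4.11}$$
Let $\nu'\le\nu$ be a bounded $(\mathcal G_i)$-stopping index. Put $\hat\sigma=\sigma_{\nu'}\wedge\tau_{\nu'-1}$, with $\hat\sigma=0$ if $\nu'=0$. This is a stopping time of the filtration enlarged by all the $\alpha_i$. By Lemma 4.1, $\|v\|\le4L$ on $[0,\hat\sigma]$. We now regard $\bar u$ as a process that is constant on each $[\sigma_i,\sigma_{i+1})$.

**Lemma 4.3.** *For every $\varepsilon>0$ and all large $L$,*
$$\mathbb E\int_0^{\hat\sigma}\Gamma\le\varepsilon\,\mathbb E\sum_{i<\nu'}\mathscr D_i+C_\varepsilon\,\mathbb E\sum_{i<\nu'}r_i\|u_i\|^2+C_\varepsilon L^{9/5}.$$

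*Proof.* By (4.2), the terms other than $|b||\bar u|$ contribute at most $C(a^2+\gamma)$. Note that
$$\int_0^{\hat\sigma}\|\mathbf A^{1/2}\bar u\|^2\le\sum_{i<\nu'}\mathscr D_i,\qquad\int_0^{\hat\sigma}\|\bar u\|^2\le\sum_{i<\nu'}r_i\|u_i\|^2 .$$
Put $\mu=a^4$ and $P=P_\mu$.

*High frequencies.* By (2.1),
$$\big\||b|(1-P)\bar u\big\|^2\le C\|b\|_4^2\min\big(a^{-2}\|\mathbf A^{1/2}\bar u\|^2,\ L\|\mathbf A^{1/2}\bar u\|\big).$$
For large $L$, this is at most
$$\varepsilon\|\mathbf A^{1/2}\bar u\|^2+C_\varepsilon L^2\|b\|_4^4\,1_{\{\|b\|_4>a^{3/4}\}} .$$
By (4.2) with $p$ large, the expected integral of the last term is at most $C_\varepsilon$.

*Low frequencies.* We have $P\bar u=Pu_i$. Its director component is $P\mathbf D(0,(n-z)(\sigma_i))$, which is bounded pointwise by $C\mu(1+\sup\|z\|)$. By (4.2), it contributes at most $C\mu^2$.

The velocity component is $Pv(\sigma_i)$. Put $\varrho=L^{-5/4}$ and $t_k=k\varrho$, and let
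$$\Xi=\sup\big\{\|Pv(s)-Pv(s')\|_\infty:\ s,s'\le\hat\sigma,\ |s-s'|\le\varrho\big\}.$$
For such $s,s'$, the velocity equation, (2.1) and (3.2) give
$$\|Pv(s)-Pv(s')\|\le C\mu(L^2\varrho+1)+\Big\|\int_s^{s'}S(v)\,dW_1\Big\| .$$
The BDG inequality on each cell $[t_k,t_{k+1}]$ then yields
$$\mathbb E\,\Xi^4\le C\mu^2\big(\mu^4L^3+\varrho^{-1}(L^2\varrho)^2\big)\le C\mu^6L^3 .$$
If $t\in[t_k,t_{k+1})\cap[\sigma_i,\sigma_{i+1})$, then $|t_k-\sigma_i|\le\varrho$. By (4.2), replacing $Pv(\sigma_i)$ by $Pv(t_k)$ therefore costs a factor $2$ and an error $C\mu^3L^{3/2}$.

Let $\phi=1_{\{t_k<\hat\sigma\}}|Pv(t_k)|^2$. It is known at time $t_k$, and $\|\phi\|_\infty\le C\mu L^2$, $\|\nabla\phi\|_\infty\le C\mu^{3/2}L^2$. The Itô formula for $\int\phi|z|^2$ on $J_k=[t_k,t_{k+1}]\cap[0,\hat\sigma]$ gives
$$2\,\mathbb E\int_{J_k}\!\int\phi|b|^2\le\mathbb E\int\phi|z(t_k)|^2+2\,\mathbb E\int_{J_k}\!\int|\nabla\phi||z||b|+R^2\,\mathbb E\int_{J_k}\!\int\phi|h|^2 .$$
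After summation over $k$, (4.2) bounds the first two terms by
$$C\mu L^2(\varrho\gamma)^{-1}+C\mu^{3/2}L^2\gamma^{-1/2}\le CL^{9/5}.$$
In the third term we replace $Pv(t_k)$ by $Pv(\sigma_i)$ again, at the same cost, and apply (2.9) to $P\bar u$. Since $\mu^3L^{3/2}\le L^{9/5}$, the lemma follows after renaming $\varepsilon$. ∎

### 4.4. Proof of Proposition 3.7

Let $\mathcal E_i=\|u_i\|^2$ if steps $0,\dots,i-1$ are good, and $\mathcal E_i=0$ otherwise. Sum Lemma 4.2 over $i<\nu'$, and use (4.11) and Lemma 4.3 with a small fixed $\varepsilon$. We obtain
$$\mathbb E\,\mathcal E_{\nu'}+\frac c2\,\mathbb E\sum_{i<\nu'}\mathscr D_i\le CL^{9/5}+C\,\mathbb E\sum_{i<\nu'}r_i\mathcal E_i .$$

For $t\ge0$ define the stopping index $\nu_t=\nu\wedge\min\{i:r_0+\dots+r_i>t\}$. For every $m\in\mathbb N$,
$$\sum_{i<\nu_t\wedge m}r_i\mathcal E_i\le\int_0^t\min(\mathcal E_{\nu_s\wedge m},L^2)\,ds .$$
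Gronwall's lemma gives, uniformly in $m$,
$$\mathbb E\,\mathcal E_{\nu_t\wedge m}+\mathbb E\sum_{i<\nu_t\wedge m}\mathscr D_i\le Ce^{Ct}L^{9/5}.$$
Each step has $\mathscr D_i=\mathscr D_*$ or $r_i=r_*$. By (4.1), it follows that $\mathbb E\nu_t\le Ce^{Ct}L^2$. In particular $\nu_t<\infty$ almost surely. We now have the following bounds.

- By (4.11), $\mathbb P(\nu_t<\nu)\le2(T+1)/t$.
- By Fatou's lemma, $\mathbb P(\mathcal E_{\nu_t}>L^2)\le Ce^{Ct}L^{-1/5}$.
- By (4.2) and (4.8), the probability that some step $i<\nu_t$ is not good is at most $Ca^{-4}+2L^{-4}\mathbb E\nu_t$.
- By Markov's inequality, $\mathbb P(\nu_t>M)\le Ce^{Ct}L^2/M$.

Choose $t$ large, then $L$, then $M\ge4L$. With probability at least $1-\delta$, the interval $[0,T]$ is covered by at most $M$ good steps. On each of them $U=\bar u+(b+w)$ and $\|v\|\le4L$. By (4.5) and Lemma 4.1, $U$ is then $(\eta,M)$-tame, provided $L$ is large enough. ∎

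## 5. Optimality of the condition on the noise

This section proves Theorem 3.5. The field consists of many small bumps. When $W_2$ makes an unusually fast increment, all the bumps of one generation twist the director at once. The resulting stress cannot be balanced by a velocity that is bounded in $H$.

### 5.1. Construction of the field

Fix $\Theta\in C_c^\infty(B_{1/2})$ with $\int[(\partial_1\Theta)^2-(\partial_2\Theta)^2]=1$. Fix a solenoidal field $\varphi_0\in C_c^\infty(B_1)$ equal to $(x_1,-x_2)$ on $B_{1/2}$.

Choose squares $Q_m$ of side $d_m\to0$ that accumulate at one point and whose concentric doubles are disjoint and contained in $\mathcal O$. Choose perfect squares $M_m\ge d_m^{-16}$. By the assumption on $\Lambda$, we can choose $k_m\ge M_m$ with
$$M_m\Lambda(e^{k_m})/k_m\le2^{-m}.$$
Dropping the index $m$, put
$$\varepsilon=M^{-1/8},\qquad\delta=e^{-k},\qquad\kappa=\delta^2/\varepsilon,\qquad\mu=(k/\kappa)^{1/2},\qquad l=d/(2\sqrt M).$$
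Cut $Q$ into $M$ equal squares with centres $x_i$. Set
$$\Theta_i(x)=\Theta\big((x-x_i)/\delta\big),\qquad h^{(m)}=-\frac\varepsilon\mu\sum_i\Delta\Theta_i\,e_3 .$$
For large $m$ we have $\delta<l$ and
$$\|h^{(m)}\|^2\le CM\varepsilon/k,\qquad\|h^{(m)}\|_\infty\le e^k .\tag{5.1}$$
Let $h$ be the sum of the $h^{(m)}$ over these $m$. Then $\int|h|^2\Lambda(|h|)\le C\sum2^{-m}<\infty$.

Let $(v,n)$ be a solution on $[0,\tau]$ with $n_0\equiv e_1$. Weakly continuous paths are bounded. By stopping, it therefore suffices to prove $\tau=0$ when $\tau\le1$ and, on $\{\tau>0\}$, $\|v\|\le K$ on $[0,\tau]$. By (3.2), $|n|\le R$ and $\int_0^\tau\|\nabla n\|^2\le C$. The constants below do not depend on $m$.

### 5.2. The director near the bumps

Let $\bar n_i(t)$ and $\hat n_i(t)$ be the averages of $n(t)$ over the circles of radii $\delta$ and $l$ about $x_i$. Call a time $t<\tau$ *favourable* if
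$$\|\nabla n(t)\|^2\le M^{1/2}\qquad\text{and}\qquad\beta(t):=\frac1M\sum_i\bar n_i(t)\cdot e_1\ge\frac12 .$$
Let $\mathcal T$ be the set of favourable times, and put $t_m=d^4$.

**Lemma 5.1.** *As $m\to\infty$, $\ \mathbb E|\mathcal T|\ge\dfrac{t_m}{8R}\big(\mathbb P(\tau\ge t_m)-o(1)\big)$.*

*Proof.* Test the director equation with
$$\phi=\sum_i\min\big(\log(l/|x-x_i|),\ \log(l/\delta)\big)_+ .$$
This function is supported in $Q$, with $0\le\phi\le k$ and $\|\phi\|\le C$. Moreover,
$$\langle\nabla n,\nabla\phi\rangle=2\pi\sum_i(\bar n_i-\hat n_i).$$

In the transport term $\int n\,(v\cdot\nabla\phi)$ we may subtract from $n$ its circular averages about each $x_i$. Indeed, a radial function times $\nabla\phi$ is a gradient, and $v\in H$. Wirtinger's inequality on circles then bounds this term by $\|v\|\|\nabla n\|$; this is the radial case of Wente's estimate [16]. By (5.1), $\int\phi|h|^2\le CM\varepsilon$. The remaining terms, including the martingale, are bounded in $L^1(\Omega)$. Hence
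$$\mathbb E\Big|\int_0^{t_m\wedge\tau}\frac1M\sum_i(\bar n_i-\hat n_i)\,dt\Big|\le C(M^{-1}+\varepsilon t_m)=o(t_m).$$

Let $n_Q$ be the average of $n$ over $Q$. The trace and Poincaré inequalities in each small square give $|M^{-1}\sum\hat n_i-n_Q|\le CM^{-1/2}\|\nabla n\|$. Lemma 3.2 gives $\mathbb E\|n(t\wedge\tau)-e_1\|^2\le Ct$, so $\mathbb E|n_Q(t\wedge\tau)-e_1|\le Cd$ for $t\le t_m$. Therefore
$$t_m^{-1}\int_0^{t_m\wedge\tau}(\beta-1)\,dt\longrightarrow0\quad\text{in }L^1(\Omega).$$

On $\{\tau\ge t_m\}$, outside an event of probability $o(1)$, the mean of $\beta$ over $[0,t_m]$ thus exceeds $\frac34$. Since $\beta\le R$, the set where $\beta\ge\frac12$ then has measure at least $t_m/(4R)$. The times with $\|\nabla n\|^2>M^{1/2}$ have measure at most $CM^{-1/2}=o(t_m)$. ∎

### 5.3. A fast increment of the Brownian motion

**Lemma 5.2.** *For large $m$ and every $t_0\ge0$,*
$$\mathbb P(\tau<t_0+\kappa\mid\mathcal F_{t_0})\ge\delta/4\qquad\text{on }\{t_0\in\mathcal T\}.$$

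*Proof.* Let $\mathbb Q$ be the Girsanov measure under which $W_2$ has drift $\mu$ on $J=[t_0,t_0+\kappa]$, while $W_1$ is unchanged. Its density has conditional second moment $e^{\mu^2\kappa}=1/\delta$. By the Cauchy–Schwarz inequality, it suffices to show that $\mathbb Q(\tau<t_0+\kappa\mid\mathcal F_{t_0})\ge\frac12$. We work conditionally on $\mathcal F_{t_0}$, on the event $\{t_0\in\mathcal T\}$.

Write $\bar n_i=\bar n_i(t_0)$, and put
$$p=\varepsilon\sum_i\Theta_i\,(\bar n_i\times e_3),\qquad\xi=n-n(t_0)-p .$$
Then $\xi$ is bounded, and $\|\xi(t_0)\|^2=\|p\|^2\le C\delta^2M^{3/4}=C\kappa M^{5/8}$. Let $\chi$ be a cut-off equal to $1$ on $Q$ and supported in its double, with $\|\nabla\chi\|\le C$. By Lemma 3.2, the drift of $\|\chi\xi\|^2$ under $\mathbb Q$ is
$$-2\langle\nabla n,\nabla(\chi^2\xi)\rangle+2\int n\cdot(v\cdot\nabla)(\chi^2\xi)+2\mu\int\xi\cdot(n\times h^{(m)})+O(1).\tag{5.2}$$
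The term $O(1)$ contains $f$ and the Itô corrections.

On the ball $B_i=B(x_i,\delta)$ write
$$n=\bar n_i+\xi+\big(p+n(t_0)-\bar n_i\big),$$
and insert this in the third term of (5.2). Since $\mu\,\bar n_i\times h^{(m)}=-\Delta p$ on $B_i$, the first summand gives $2\langle\nabla\xi,\nabla p\rangle$. This cancels the contribution of $\nabla p$ to the first term of (5.2). The second summand gives zero. By the Poincaré inequality, the third summand has norm at most $C\delta M^{3/8}$ in $L^2(\bigcup B_i)$. As $\mu|h^{(m)}|\le C\varepsilon\delta^{-2}$, it contributes at most
$$C\delta^{-1}M^{1/4}\|\chi\xi\|\le\kappa^{-1}\|\chi\xi\|^2+CM^{5/8}.$$
The other terms are handled by Young's inequality, using $\|v\|\le K$ and $\|\nabla n(t_0)\|^2\le M^{1/2}$. Thus (5.2) is at most
$$-\|\chi\nabla\xi\|^2+\kappa^{-1}\|\chi\xi\|^2+CM^{5/8}.$$
Gronwall's lemma gives
$$\mathbb E_{\mathbb Q}\ \kappa^{-1}\int_{J\cap[0,\tau]}\|\chi\nabla\xi\|^2\le CM^{5/8}.\tag{5.3}$$

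Now let $\varphi=\delta\sum_i\varphi_0((x-x_i)/\delta)$. Then
$$\|\nabla\varphi\|_\infty\le C,\qquad\|\varphi\|\le C\delta^2\sqrt M,\qquad\|\Delta\varphi\|\le C\sqrt M,$$
and
$$\mathbb E_{\mathbb Q}\Big|\kappa^{-1}\int_{J\cap[0,\tau]}\langle\varphi,S(v)\,dW_1\rangle\Big|^2\le CM.\tag{5.4}$$
With $\mathbb Q$-probability at least $\frac12$, the random variables in (5.3) and (5.4) are both at most four times the stated bounds. Suppose that this happens and that $\tau\ge t_0+\kappa$. Testing the velocity equation with $\varphi$ on $J$ gives
$$\kappa^{-1}\int_J\langle\nabla n\odot\nabla n,\nabla\varphi\rangle\le C\sqrt M .\tag{5.5}$$
On the other hand, since $\beta(t_0)\ge\frac12$,
$$\langle\nabla p\odot\nabla p,\nabla\varphi\rangle=\varepsilon^2\sum_i|\bar n_i\times e_3|^2\ge\tfrac14M^{3/4}.$$
We have $\|\nabla p\|\le CM^{3/8}$. The mean over $J$ of $\|\chi\nabla(n-p)\|^2$ is at most $CM^{5/8}$. So the left side of (5.5) is at least $\frac14M^{3/4}-CM^{11/16}$. This contradicts (5.5) for large $m$. ∎

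*Proof of Theorem 3.5.* Integrating Lemma 5.2 in $t_0$ gives
$$\frac\delta4\,\mathbb E|\mathcal T|\le\int_0^\infty\mathbb P(t_0<\tau<t_0+\kappa)\,dt_0\le\kappa .$$
Thus $\mathbb E|\mathcal T|\le4\delta/\varepsilon=o(t_m)$. By Lemma 5.1, $\mathbb P(\tau\ge t_m)\to0$. Since $t_m\to0$, we conclude that $\tau=0$ almost surely. ∎

## Appendix A. On stochastic convolution processes

All integrands below are progressively measurable.

**Lemma A.1.** *Let $dz+(A_1+\gamma)z\,dt=g\,dW_2$ and $z(0)=0$, with $\gamma\ge0$. For $2<p<\infty$,*
$$\mathbb E\int_0^T\|\nabla z\|_4^p\le C_{p,T}\,\mathbb E\int_0^T\|g\|_4^p ,$$
*with a constant independent of $\gamma$.*

*Proof.* For $\gamma=0$ this is the stochastic maximal regularity theorem [15, Theorem 1.1]. It applies because $1+A_1$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^4$, and its square root has domain $W^{1,4}$. If $z^0$ is the solution for $\gamma=0$, then
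$$z(t)=z^0(t)-\gamma\int_0^te^{-(t-s)(A_1+\gamma)}z^0(s)\,ds.$$
The heat semigroup is bounded on $W^{1,4}$, and the general case follows. ∎

**Lemma A.2.** *Let $y(t)=\int_0^te^{-(t-s)A}g\,dW_1$, where $\|g\|_{\mathcal T_2(K_1,H)}\le X$. Then*
$$\mathbb P\Big(\sup_{[0,r]}\|A^{1/4}y\|>xXr^{1/4}\Big)\le Ce^{-cx^2}.$$

*Proof.* The factorisation formula [8] gives $y(t)=c\int_0^t(t-s)^{-5/8}e^{-(t-s)A}Y(s)\,ds$, where
$$Y(s)=\int_0^s(s-s')^{-3/8}e^{-(s-s')A}g\,dW_1(s').$$
By the BDG inequality, $(\mathbb E\|Y(s)\|^p)^{1/p}\le C\sqrt p\,Xr^{1/8}$ for $s\le r$. By Hölder's inequality,
$$\sup_{[0,r]}\|A^{1/4}y\|\le Cr^{1/8}\Big(r^{-1}\int_0^r\|Y\|^{16}\Big)^{1/16}.$$
So the supremum has $L^p(\Omega)$ norm at most $C\sqrt p\,Xr^{1/4}$ for all $p\ge16$, which gives the tail bound. ∎

The last lemma shows that the logarithm in our hypothesis controls the exceptional times of the noise.

**Lemma A.3.** *Let $h$ belong to an admissible family, and let $|g|\le R|h|1_{\{|h|>a\}}$. Put $Z(t)=\nabla\int_0^te^{-(t-s)A_1}g\,dW_2$. Then, for large $a$,*
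$$\mathbb P\Big(\|Z\|^2_{\mathcal K(0,1)}>C\big(\omega(a)+a^{-1/2}\big)\Big)\le a^{-400}.$$

*Proof.* *Step 1.* First let $z$ be the stochastic convolution of any $g$ with $\|g\|^2\le\theta$. In this step, $z_\lambda$ and $g_\lambda$ are coefficients in the eigenbasis of $A_1$, and sums run over $\lambda>0$. Fix $t_0\in[0,1]$ and $\delta\le\frac12$. Put
$$\rho(s)=|t_0-s|+\delta,\qquad\pi_\lambda=\min(\rho^{-1},\lambda^{1/2}\rho^{-1/2}),\qquad\Upsilon(t_0)=\int_0^1\sum_\lambda\pi_\lambda\lambda z_\lambda^2\,ds .$$
We claim that
$$\mathbb P\big(\Upsilon(t_0)>C\theta(\log(1/\delta)+x)\big)\le e^{-x}.\tag{A.1}$$

Let $m_\lambda(s)=2\lambda\int_s^1\pi_\lambda(s')e^{-2\lambda(s'-s)}ds'$. The bound $\pi_\lambda(s')\le\lambda^{1/2}|t_0-s'|^{-1/2}$ gives $m_\lambda\le C\lambda$. Splitting the integral at $s'=s+\rho(s)/2$ then gives $m_\lambda\le2/\rho+C\lambda e^{-\lambda\rho}\le C/\rho$. Together these imply $m_\lambda^2\le C\lambda\pi_\lambda$.

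The Itô formula for $\sum m_\lambda z_\lambda^2$, first with finitely many modes, reads
$$2\Upsilon(t_0)=\int_0^1\sum_\lambda m_\lambda|g_\lambda|^2\,ds+\mathcal M .$$
The integral is at most $C\theta\log(1/\delta)$. The martingale $\mathcal M$ satisfies
$$\langle\mathcal M\rangle\le4\theta\int_0^1\sum_\lambda m_\lambda^2z_\lambda^2\le C\theta\,\Upsilon(t_0).$$
By the exponential martingale inequality, $\mathcal M\le\Upsilon(t_0)+C\theta x$ outside an event of probability $e^{-x}$. This proves (A.1).

*Step 2.* For $j\ge0$ put
$$a_j=a^{2^j},\qquad\delta_j=a_j^{-8},\qquad\theta_j=R^2\int_{\{|h|>a_j\}}|h|^2 .$$
Then $\sum_j\theta_j\log a_j\le2R^2\omega(a)$. Write $Z=Z_j'+Z_j''$, according to $g=g1_{\{|h|>a_j\}}+g1_{\{|h|\le a_j\}}$. Note that $Z_0''=0$.

Given $t\in[0,1]$, cut $[0,1]\setminus\{t\}$ into the sets $E_0=\{|t-s|>\delta_1\}$ and $E_j=\{\delta_{j+1}<|t-s|\le\delta_j\}$, $j\ge1$. Let $t_0$ be the nearest point to $t$ in $\delta_{j+1}\mathbb Z\cap[0,1]$. By (2.3), (2.4) and (2.5),
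$$\int_{E_j}N_{|t-s|}(Z(s))^2\,ds\le C\,\Upsilon_j(t_0)+C\delta_j^{1/4}\|Z_j''\|^2_{L^8(0,1;L^4)},$$
where $\Upsilon_j$ is formed from $Z_j'$ with $\delta=\delta_{j+1}$.

There are at most $2a_j^{16}$ points $t_0$. By (A.1) with $x=420\log a_j$, we have $\max_{t_0}\Upsilon_j(t_0)\le C\theta_j\log a_j$ outside an event of probability $2a_j^{-404}$.

Next, $\|g1_{\{|h|\le a_j\}}\|_4\le Ca_j^{1/2}$. By Lemma A.1 with $p$ large, $\|Z_j''\|_{L^8(0,1;L^4)}\le a_j^{3/4}$ outside an event of probability $Ca_j^{-404}$.

The union of these exceptional events has probability at most $a^{-400}$ for large $a$. Outside it,
$$\|Z\|_{\mathcal K(0,1)}^2\le C\sum_j\big(\theta_j\log a_j+a_j^{-1/2}\big)\le C\big(\omega(a)+a^{-1/2}\big).\qquad∎$$
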